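\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sone}{\mathbf{S}^1}

\begin{document}

\title{Finitely presented left orderable monsters via periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournier-Facio, Lodha and Zaremsky constructed finitely presented left orderable groups that act on the line only proximally, by amalgamating the lifts of two groups of circle homeomorphisms. We give a shorter proof of their main theorem. The periodic points of the amalgamated element show that every minimal action of the amalgam on the circle kills one factor, and the statements about both the line and the circle follow from this. No classification of the actions of the factors on the line is needed, and no rotation number is computed. We also obtain left orderability and the quasimorphisms directly from the Bass--Serre tree.
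\end{abstract}

\section{Introduction}

A group is \emph{left orderable} if it carries a total order preserved by left translations. The countable ones are exactly the countable subgroups of $\Homeo^+(\R)$, so one can study them through their dynamics. When a finitely generated group acts on the line with no global fixed point, there are three possibilities \cite[Theorem 3.5.19]{DNR}:
\begin{enumerate}
\item \emph{Type 1}: some Radon measure is preserved.
\item \emph{Type 2}: the action is semiconjugate to a lift of a proximal action on the circle.
\item \emph{Type 3}: the action is semiconjugate to a \emph{proximal} action on the line, meaning one in which any compact interval can be moved into any non-empty open interval.
\end{enumerate}
Navas asked whether there is a group for which only the last case occurs \cite[Question 4]{NavasICM}.

\begin{definition}
A \emph{left orderable monster} is a left orderable, finitely generated group whose actions on the line without global fixed points all have type 3.
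\end{definition}

The first monsters are due to Matte Bon and Triestino \cite{MBT} and to Hyde, Lodha, Navas and Rivas \cite{HLNR}, and have no finite presentation. Finitely presented ones were then found by Fournier-Facio, Lodha and Zaremsky \cite{FLZ}. Their basic example glues the lift of Thompson's group $T$ to the lift of the Stein--Thompson group $T_{2,3}$, identifying the central generator of the former with an element of irrational rotation number in the latter.

For the general construction, write $\overline{G} \le \Homeo^+(\R)$ for the group of all lifts of elements of a group $G \le \Homeo^+(\Sone)$. Following \cite{FLZ}, an infinite group $G \le \Homeo^+(\Sone)$ belongs to the class $\mathcal{G}$ when:
\begin{enumerate}
\item $\overline{G}$ is perfect;
\item $G$ is simple;
\item the proximal actions of $G$ on the circle form exactly one conjugacy class;
\item some non-trivial element of $G$ has finite order.
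\end{enumerate}
Examples, including $T$ and $T_{2,3}$, are given in \cite[Section 3.1]{FLZ}. Here is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.4]{FLZ}}]
\label{thm:main}
Take $G_1, G_2 \in \mathcal{G}$, a generator $z$ of the center of $\overline{G}_1$, and an element $g \in \overline{G}_2$ whose image in $G_2$ has irrational rotation number. Put $M := \overline{G}_1 *_{z=g} \overline{G}_2$.
\begin{enumerate}
\item $M$ is left orderable, and each of its actions on the line without global fixed points has type 3. So $M$ is a left orderable monster when $G_1$ and $G_2$ are finitely generated.
\item Finite generation, finite presentability and type $F_\infty$ each pass from the pair $G_1, G_2$ to $M$.
\item The homogeneous quasimorphisms of $M$ form a space of infinite dimension. Consequently $H^2_b(M;\R)$ has infinite dimension, and $M$ is not uniformly perfect.
\item Up to conjugacy, the only proximal action of $M$ on the circle is that of its quotient $G_1$. Consequently the isomorphism type of $M$ determines that of $G_1$.
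\end{enumerate}
\end{theorem}

Finite generation is left implicit in part 1 of \cite[Theorem 1.4]{FLZ}. We use it only to meet the definition of a monster. Both dynamical assertions will be deduced from the following.

\begin{theorem}
\label{thm:circle}
The subgroup $\overline{G}_2$ lies in the kernel of every minimal action of $M$ on the circle.
\end{theorem}

The reason is that the set of periodic points of $z = g$ is non-empty, preserved by $\overline{G}_1$, and fixed pointwise by $\overline{G}_2$.

\medskip

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{FLZ}. It determines the normal subgroups of $\overline{G}$, classifies the actions of $\overline{G}$ on the line up to semiconjugacy, follows rotation numbers through semiconjugacies and coverings, and then treats parts 1 and 4 by separate arguments. We need neither the normal subgroups nor the classification: Lemma \ref{lem:line} turns an action of $\overline{G}$ on the line into one on the circle. The separate argument for part 1 is replaced by an application of Theorem \ref{thm:circle}. We also dispense with the theorem of Bludov and Glass on orderability of amalgams \cite{BG} and with Fujiwara's theorem on their bounded cohomology \cite{Fujiwara}. Beyond textbook facts, our only input is the structure theorem for minimal actions (Theorem \ref{thm:structure}), on which \cite{FLZ} also relies.

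Several ideas are borrowed. From \cite{FLZ} we take the conflict between rational and irrational rotation numbers (the first case of Proposition \ref{prop:periodic} is a form of their Proposition 3.4), and the use of centrality of $z$ to produce an invariant set. Dividing the line by a central element is a standard device; compare \cite[Proposition 3.5.12]{DNR} and \cite[Theorem 8.7]{MBT}. Ordering an amalgam by means of a homomorphism with free kernel is a method used by Linnell \cite[Section 6]{Linnell}. Our quasimorphisms are given by Rolli's formula for free products \cite{Rolli}, read on the Bass--Serre tree; see \cite{IPS} for counting quasimorphisms on trees in general.

\section{Minimal actions on the line and on the circle}

Actions on $X \in \{\R, \Sone\}$ are by orientation-preserving homeomorphisms. An action is \emph{fixed point-free} if it has no global fixed point, and \emph{minimal} if all orbits are dense. It is \emph{proximal} if every compact interval $I \subsetneq X$ can be moved into every non-empty open interval; this implies minimality.

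If $t \in \Homeo^+(\R)$ has no fixed point, then $\R/\langle t \rangle$ is a circle, and any action commuting with $t$ descends to it. About rotation numbers we need only Poincar\'e's criterion: an element of $\Homeo^+(\Sone)$ has irrational rotation number exactly when it has no periodic point.

\begin{theorem}[Margulis \cite{Margulis}, Ghys {\cite[Section 5.2]{Ghys}}, Malyutin \cite{Malyutin}]
\label{thm:structure}
Let $\Gamma$ be any group.
\begin{enumerate}
\item Given a minimal action of $\Gamma$ on the circle with non-abelian image, there is an equivariant finite covering $\Sone \to \Sone$ from this action to a proximal one.
\item A minimal action of $\Gamma$ on the line is proximal, or else commutes with some $t \in \Homeo^+(\R)$ that has no fixed point.
\end{enumerate}
\end{theorem}

We recall the usual passage to a minimal action \cite[Section 2.1]{NavasBook}, in a form that does not require finite generation.

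\begin{lemma}
\label{lem:minimal}
Consider a fixed point-free action of a perfect group on $X \in \{\R, \Sone\}$ such that some compact set meets every orbit. It is semiconjugate to a minimal action, through an equivariant continuous surjection $X \to X$ whose fibers are points or compact intervals.
\end{lemma}

\begin{proof}
Compactness and Zorn's lemma give a minimal non-empty closed invariant set $\Lambda$. If $X = \R$, it is unbounded on both sides, since an extreme point would be fixed. If $\Lambda$ had an isolated point, it would be discrete by minimality, and the group would act on it through a cyclic quotient, hence trivially. So $\Lambda$ has no isolated point, and we collapse the closure of each component of $X \setminus \Lambda$ to a point.
\end{proof}

\begin{proposition}
\label{prop:proximal}
Let $\rho$ be a fixed point-free action of a perfect group $\Gamma$ on the circle. There is a proximal action $\rho'$ of $\Gamma$ on the circle, trivial on the center, such that for all $\gamma \in \Gamma$, the map $\rho(\gamma)$ has a periodic point if and only if $\rho'(\gamma)$ has one.
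\end{proposition}

\begin{proof}
Lemma \ref{lem:minimal} and Theorem \ref{thm:structure}(1) give an equivariant surjection $\pi$ from $\rho$ to a proximal action $\rho'$, each fiber of which has finite non-empty boundary. The map $\pi$ sends periodic points to periodic points. Conversely, if $\rho'(\gamma^n)$ fixes $y$, then $\rho(\gamma^n)$ permutes the boundary of $\pi^{-1}(y)$.

Suppose that a central element $c$ moves a point $x$ in the action $\rho'$. Choose an open arc $J$ disjoint from $cJ$, and $\gamma$ sending both $x$ and $cx$ into $J$. Then $\gamma c x = c \gamma x$ lies in $J \cap cJ$, which is absurd.
\end{proof}

\section{Periodic points for lifts of groups in $\mathcal{G}$}

Fix $G \in \mathcal{G}$. As $G$ has trivial center, the center of $\overline{G}$ is the group of integer translations. Let $c$ be a generator, so that $\overline{G}/\langle c \rangle = G$.

\begin{lemma}
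\label{lem:line}
For every action of $\overline{G}$ on the line, $\Fix(c) = \Fix(\overline{G})$. If this set is empty, then the induced action on the circle $\R/\langle c \rangle$ is fixed point-free.
\end{lemma}

\begin{proof}
The set $\Fix(c)$ is invariant, and $\overline{G}$ acts on it through $G$, preserving its linear order. Elements of $G$ of finite order must act trivially, and they generate $G$ by simplicity. This gives the equality.

A global fixed point in $\R/\langle c \rangle$ would be a $\overline{G}$-invariant orbit of $c$, ordered like $\Z$. The perfect group $\overline{G}$ would act on it by shifts, hence trivially, although $c$ does not.
\end{proof}

\begin{proposition}
\label{prop:periodic}
Let $\overline{G}$ act on the circle.
\begin{enumerate}
\item The element $c$ has a periodic point.
\item If $g \in \overline{G}$ lifts an element of $G$ with irrational rotation number, then every periodic point of $g$ is fixed by $\overline{G}$.
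\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that the action is fixed point-free. By Proposition \ref{prop:proximal}, an element has a periodic point if and only if it has one in the unique proximal action of $G$. Thus the same elements have periodic points in all fixed point-free actions of $\overline{G}$ on the circle. The defining action on $\R/\Z$ is one of these, by Lemma \ref{lem:line}, and there $c$ has a periodic point while $g$ has none.

Now suppose that there is a global fixed point, so that part 1 is clear. Each component $J$ of $\Sone \setminus \Fix(\overline{G})$ is a line on which $\overline{G}$ acts without global fixed points. By Lemma \ref{lem:line}, the action on the circle $J/\langle c \rangle$ is fixed point-free. By the first case $g$ has no periodic point in $J/\langle c \rangle$, hence none in $J$.
\end{proof}

\section{The amalgam and the proof of Theorem \ref{thm:main}}

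Write $A = \overline{G}_1$, $B = \overline{G}_2$ and $C = \langle z \rangle = \langle g \rangle$, so that $M = A *_C B$. The group $M$ is perfect because $A$ and $B$ are, and its quotient by the normal closure of $B$ is $A/C = G_1$.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Let $P$ be the set of periodic points of $z = g$. It is non-empty by Proposition \ref{prop:periodic}(1) for $A$, and $A$-invariant because $z$ is central in $A$. By Proposition \ref{prop:periodic}(2), $B$ fixes it pointwise. So $P$ is $M$-invariant, hence dense, and $B$ acts trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Ad 1}: In a fixed point-free action of $M$ on the line, $z$ fixes no point. Indeed, such a point would be fixed by $A$ by Lemma \ref{lem:line}, and by $B$ by Proposition \ref{prop:periodic}(2) applied to the circle $\R \cup \{\infty\}$. So every orbit meets the compact interval between $0$ and $z(0)$, and by Lemma \ref{lem:minimal} we may assume that the action is minimal.

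If it is not proximal, Theorem \ref{thm:structure}(2) gives a minimal action on a circle $\R/\langle t \rangle$, where $B$ acts trivially by Theorem \ref{thm:circle}. Then $B$ acts on the line by powers of $t$, hence trivially, since it is perfect. But $z \in B$ fixes no point. So the action has type 3.

For left orderability, consider the defining actions of $A$ and $B$ on the line, in which $z$ and $g$ have no fixed point. Any two elements of $\Homeo^+(\R)$ without fixed points are conjugate in $\Homeo(\R)$. After conjugating the action of $B$, we therefore get a homomorphism $M \to \Homeo^+(\R)$ that is injective on both factors. Its kernel acts freely on the Bass--Serre tree, so it is free \cite{Serre}. Free groups and subgroups of $\Homeo^+(\R)$ are left orderable, and left orderability is closed under extensions \cite{DNR}.

\medskip

\textbf{Ad 2}: For $1 \le n \le \infty$, type $F_n$ is preserved by extensions and by amalgamation over $\Z$ \cite[Chapter 7]{Geoghegan}. So it passes from $G_1, G_2$ to $A, B$, and then to $M$. The three properties in question are the cases $n = 1, 2, \infty$.

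\medskip

\textbf{Ad 3}: In the proximal action of $G_1$, some element maps a closed arc into its own interior, and so has infinite order. Hence the space $V$ of bounded functions $f \colon G_1 \to \R$ with $f(a^{-1}) = -f(a)$ is infinite-dimensional. Pull $f \in V$ back to $A$ and extend it by zero on $B$. This gives a function on $A \cup B$ that is constant on double cosets of $C$.

The edges of the Bass--Serre tree are the cosets $mC$. Give an ordered pair $(mC, m'C)$ of adjacent edges the weight $f(m^{-1}m')$. Weights are $M$-invariant and change sign when the pair is reversed. Let $W(e,e')$ be the sum of the weights of consecutive pairs of edges along the geodesic from $e$ to $e'$. The geodesics joining the midpoints of three edges form a tripod, and all weights cancel except those at its center, so
\[
|W(e,e') + W(e',e'') + W(e'',e)| \le 3\|f\|_\infty .
\]
Taking the edges $C$, $mC$, $mm'C$ shows that $\varphi_f(m) := W(C, mC)$ is a quasimorphism. For $a \in A \setminus C$ and $b \in B \setminus C$, the edges $C, aC, abC, abaC, \dots$ form a geodesic, so $\varphi_f((ab)^n) = nf(a)$ for $n \geq 1$. The homogenization of $\varphi_f$ thus takes the value $f(a)$ at $ab$. This embeds $V$ linearly in the space $Q(M)$ of homogeneous quasimorphisms.

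For any group, $Q(M)/\operatorname{Hom}(M,\R)$ embeds in $H^2_b(M;\R)$, and a homogeneous quasimorphism is bounded on commutators \cite[Chapter 2]{Calegari}. Since $M$ is perfect, $H^2_b(M;\R)$ is infinite-dimensional. Since a non-zero element of $Q(M)$ is unbounded, $M$ is not uniformly perfect.

\medskip

\textbf{Ad 4}: Proximal actions are minimal, so by Theorem \ref{thm:circle} the proximal actions of $M$ on the circle are exactly those pulled back from $G_1$. These form one conjugacy class, since $G_1 \in \mathcal{G}$. As $G_1$ is simple, it is isomorphic to the image of $M$ in any such action.
\end{proof}

\footnotesize

\begin{thebibliography}{99}

\bibitem{BG}
V.~V. Bludov and A.~M.~W. Glass.
Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup.
\emph{Proc. Lond. Math. Soc. (3)}, 99:585--608, 2009.

\bibitem{Calegari}
D.~Calegari.
\emph{scl}. MSJ Memoirs 20. Mathematical Society of Japan, 2009.

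\bibitem{DNR}
B.~Deroin, A.~Navas, and C.~Rivas.
Groups, orders, and dynamics. arXiv:1408.5805.

\bibitem{FLZ}
F.~Fournier-Facio, Y.~Lodha, and M.~C.~B. Zaremsky.
Finitely presented left orderable monsters. arXiv:2211.05268.

\bibitem{Fujiwara}
K.~Fujiwara.
The second bounded cohomology of an amalgamated free product of groups.
\emph{Trans. Amer. Math. Soc.}, 352:1113--1129, 2000.

\bibitem{Geoghegan}
R.~Geoghegan.
\emph{Topological methods in group theory}. Graduate Texts in Mathematics 243. Springer, 2008.

\bibitem{Ghys}
\'E.~Ghys.
Groups acting on the circle.
\emph{Enseign. Math. (2)}, 47:329--407, 2001.

\bibitem{HLNR}
J.~Hyde, Y.~Lodha, A.~Navas, and C.~Rivas.
Uniformly perfect finitely generated simple left orderable groups. arXiv:1901.03314.

\bibitem{IPS}
A.~Iozzi, C.~Pagliantini, and A.~Sisto.
Characterising actions on trees yielding non-trivial quasimorphisms. arXiv:1411.7852.

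\bibitem{Linnell}
P.~A. Linnell.
Left ordered groups with no nonabelian free subgroups. arXiv:math/0007087.

\bibitem{Malyutin}
A.~V. Malyutin.
Classification of the group actions on the real line and circle.
\emph{Algebra i Analiz}, 19(2):156--182, 2007. English translation in \emph{St. Petersburg Math. J.}, 19, 2008.

\bibitem{Margulis}
G.~Margulis.
Free subgroups of the homeomorphism group of the circle.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 331:669--674, 2000.

\bibitem{MBT}
N.~Matte~Bon and M.~Triestino.
Groups of piecewise linear homeomorphisms of flows.
\emph{Compos. Math.}, 156:1595--1622, 2020.

\bibitem{NavasBook}
A.~Navas.
\emph{Groups of circle diffeomorphisms}. University of Chicago Press, 2011.

\bibitem{NavasICM}
A.~Navas.
Group actions on 1-manifolds: a list of very concrete open questions.
In \emph{Proceedings of the International Congress of Mathematicians}, 2018. arXiv:1712.06462.

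\bibitem{Rolli}
P.~Rolli.
Split quasicocycles. arXiv:1305.0095.

\bibitem{Serre}
J.-P. Serre.
\emph{Trees}. Springer, 1980.

\end{thebibliography}

\end{document}
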